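\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Age}{\operatorname{Age}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PF}{\mathcal P}
\newcommand{\sm}{\smallsetminus}
\newcommand{\sub}{\subseteq}

\begin{document}

\title{Transitive extensions of homogeneous structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{transitive extension} of a structure is a transitive permutation group whose point stabilizer acts on the remaining points as the automorphism group of the structure. We classify the transitive extensions of the countably infinite homogeneous $k$-uniform structures that can be amalgamated using a single colour. They are the automorphism groups of generic cocycles with values in finite abelian groups, and there is an exceptional family for $k=3$. We also determine all countable homogeneous digraphs that have a transitive extension.
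\end{abstract}

\maketitle

\section{Introduction}

A \emph{transitive extension} of a permutation group $G$ on a set $X$ is a transitive group on $X\cup\{\infty\}$ in which the stabilizer of the new point $\infty$ is $G$. Deciding which groups have one is a classical problem, familiar from the construction of the Mathieu groups. We consider it for automorphism groups of \emph{homogeneous} structures, those in which all isomorphisms between finite substructures are induced by automorphisms; see~\cite{Mac} for a survey. The standard examples are the order of the rationals, which extends to the dense cyclic order, and the random graph, which extends to the generic two-graph.

A systematic study was begun by Estrada~\cite{Est}. He proved that the generic $k$-uniform hypergraph with $n$ edge colours has a transitive extension precisely if $n$ is a power of two, and that the generic $k$-hypertournament in Cherlin's sense has one precisely if $k$ is even. He also showed that, for $k\geq3$, there is none if every $k$-set carries a generic linear order. For structures with forbidden configurations, he obtained negative results from classifications of reducts, such as that of Agarwal and Kompatscher for the Henson digraphs~\cite{AK}.

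In this paper we solve the problem for all infinite homogeneous $k$-uniform structures with a \emph{safe colour}, that is, a type of $k$-tuples with which every amalgam of two one-point extensions can be completed. This class contains every generic $k$-uniform structure, whatever the symmetries of its relations, and so the three theorems above are special cases. It also contains the $k$-uniform structures with free amalgamation and the continuum many hypertournaments found by Sullivan~\cite{Sul}. We describe all the transitive extensions, and we need no information on reducts. For digraphs we dispense with the safe colour and obtain a complete list, using Cherlin's classification~\cite{Che}.

\medskip

We fix our notation in Section~\ref{sec:basics}, state the results in Section~\ref{sec:main} and outline their proofs in Section~\ref{sec:overview}. Sections~\ref{sec:links} and~\ref{sec:cocycles} provide our two tools, links and cocycles. The two theorems are proved in Sections~\ref{sec:safe} and~\ref{sec:digraphs}.

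\section{Basics}\label{sec:basics}

Throughout, $k\geq2$, and the entries of a tuple of vertices are distinct. The group $S_k$ acts on $k$-tuples by permuting positions. A \emph{palette} is a finite non-empty set $C$ of \emph{colours} with an action of $S_k$. A \emph{$C$-structure} $M=(X,c)$ consists of a vertex set $X$ and a map $c$ from its $k$-tuples to $C$ such that $c(\bar x\sigma)=c(\bar x)\sigma$ for all $\sigma\in S_k$. Thus we may choose the colour of one enumeration of each $k$-set freely, and these choices determine $c$. We call such structures \emph{$k$-uniform}, and we write $M[U]$ for the substructure induced on $U\sub X$.

Edge-coloured hypergraphs correspond to trivial actions. Hypertournaments correspond to two colours interchanged by the odd permutations. Digraphs, which for us have no loops and no $2$-cycles, correspond to $k=2$ and the colours $\to$, $\leftarrow$ and `non-adjacent'. More generally, a homogeneous structure in a finite relational language of arity at most $k$ with a $(k-1)$-transitive automorphism group can be regarded as a $C$-structure, where $C$ is the set of orbits on $k$-tuples.

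When we speak of a homogeneous $C$-structure, we assume that every colour occurs in it. The \emph{age} $\Age(M)$ is the class of finite structures that embed into $M$. We use the basic facts of Fra\"iss\'e theory~\cite{Mac}. The age of a countable homogeneous structure $M$ has the amalgamation property. A countable structure $N$ with $\Age(N)\sub\Age(M)$ is isomorphic to $M$ if and only if it has the \emph{extension property}: every one-point extension in $\Age(M)$ of a finite substructure of $N$ is realized in $N$. The \emph{generic} $C$-structure is the countable homogeneous one that embeds all finite $C$-structures.

A colour $s$ is \emph{safe} for $M$ if $\Age(M)$ contains every finite $C$-structure $F$ with the following property: there are distinct vertices $a,b$ with $F-a,F-b\in\Age(M)$ and a linear order of the other vertices such that $(a,b,\bar x)$ has colour $s$ for every increasing $(k-2)$-tuple $\bar x$. Every colour is safe for a generic structure. If $M$ has free amalgamation, the colour `no relation' is safe. Both colours are safe for Sullivan's hypertournaments, because in their forbidden substructures, which are called \emph{pair-cancelling}, no choice of $a,b$ and of the order makes the colour of $(a,b,\bar x)$ constant.

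By a transitive extension of $M$ we mean one of $\Aut(M)$. We put $V=X\cup\{\infty\}$.

\section{The main results}\label{sec:main}

We first state both classifications and then explain the objects that appear in them. We count $1$ as a power of two.

\begin{thm}\label{thm:safe}
Let $M$ be a countably infinite homogeneous $C$-structure with a safe colour, and let $f$ be the number of colours fixed by a transposition. Then $M$ has a transitive extension if and only if all of the following hold:
\begin{enumerate}[\rm(i)]
\item $M$ is generic;
\item $f$ is a power of two dividing $|C|$, or $f=0$ and $k$ is even;
\item $\Alt(k)$ acts trivially on $C$, or $k=3$ and $\Alt(3)$ fixes no colour.
\end{enumerate}
The transitive extensions are then precisely the automorphism groups of the cones over $M$, taken for all abelian group structures on $C$ and all admissible actions of $S_{k+1}$ that extend the action of $S_k$.
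\end{thm}

\begin{thm}\label{thm:digraphs}
A countable homogeneous digraph has a transitive extension if and only if it is isomorphic to one of the following:
\begin{enumerate}[\rm(i)]
\item $I_n$ for some $1\leq n\leq\omega$;
\item $C_3$, $C_4$ or $C_3^\wedge$;
\item $\Q$ or $I_2[\Q]$;
\item the generic partial order $\PF$; or
\item the generic tournament $T^\infty$ or the generic digraph.
\end{enumerate}
\end{thm}

We number the positions of a $(k+1)$-tuple by $0,\ldots,k$ and regard $S_k$ as the stabilizer of the last position in $S_{k+1}$. Let $\tau_j$ be the transposition of $j$ and $j+1$. An action of $S_{k+1}$ on the underlying set of an abelian group $A$ is \emph{admissible} if $\alpha\tau_j=t_j-\alpha$ for all $\alpha\in A$ and $0\leq j<k$, where the elements $t_j\in A$ satisfy one of the following:
\begin{enumerate}[(a)]
\item $t_0=\dots=t_{k-1}=0$;
\item $k$ is even and $t_0=\dots=t_{k-1}$; or
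\item $k=3$, $t_0=t_2=0$ and $t_1$ has order $3$.
\end{enumerate}
In each case the Coxeter relations hold, so these formulas do define an action.

For a tuple $\bar u=(u_0,\ldots,u_m)$, let $\bar u_i$ be its \emph{face} obtained by deleting $u_i$. For an $A$-valued map $z$ on $m$-tuples, put $\delta z(\bar u)=\sum_i(-1)^iz(\bar u_i)$. A \emph{cocycle} is an $S_{k+1}$-equivariant $A$-valued map $z$ on $(k+1)$-tuples with $\delta z=0$. If $C\sub A$, the \emph{cone} over a $C$-structure $(X,c)$ with \emph{apex} $\infty$ is the cocycle $z$ on $V$ with $z(\bar x,\infty)=c(\bar x)$. It exists and is unique by Lemma~\ref{lem:cone}. For $A=\Z_2$, $k=2$ and the trivial action, this is the cohomological description of two-graphs~\cite{Cam}.

The smallest member of the exceptional family (c) has $A=\Z_3$. Here $M$ is the generic structure in which every $3$-set has one distinguished vertex, and the cone assigns to every $4$-set one of its three partitions into two pairs.

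We denote by $I_n$ the edgeless digraph and by $C_n$ the directed cycle on $n$ vertices. Partial orders, such as $\Q$ and $\PF$, are digraphs with $x\to y$ for $x<y$. The digraph $D[D']$ arises by substituting a copy of $D'$ for each vertex of $D$. For a tournament $T$, let $T^+$ be $T$ with a new vertex dominating it. The digraph $T^\wedge$ has two vertices $v,\hat v$ for each vertex $v$ of $T^+$, and the edges $u\to v\to\hat u\to\hat v\to u$ for each edge $u\to v$ of $T^+$. In particular, $I_1^\wedge\cong C_4$.

\section{Overview of the proofs}\label{sec:overview}

In a transitive extension every point has a \emph{link}, which is a copy of $M$ on the remaining points, and any one link determines all the others. All our arguments compare the links of different points on the same finite set.

Amalgamating with the safe colour in the link of a point other than $\infty$ produces a new amalgam in $M$. A count of these amalgams shows that $M$ omits nothing (Section~\ref{sec:generic}). The dependence between the links then gives an abelian group structure on the colours (Section~\ref{sec:group}), and the symmetries of this dependence force an admissible action (Section~\ref{sec:action}).

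For digraphs, Theorem~\ref{thm:safe} deals with the only uncountable family in Cherlin's list. For the remaining ones, there are just two possible actions of $S_3$ on the colours, and we treat them in turn.

\section{Links}\label{sec:links}

Let $H$ be a transitive extension of a homogeneous $C$-structure $M=(X,c)$. For $v\in V$, choose $h\in H$ with $vh=\infty$, and put $z(\bar x,v)=c(\bar xh)$ for all $k$-tuples $\bar x$ in $V\sm\{v\}$. As $H_\infty=\Aut(M)$, this does not depend on $h$, and $z$ is $H$-invariant. The \emph{link} of $v$ is the $C$-structure $M_v=(V\sm\{v\},z(\,\cdot\,,v))$. It is isomorphic to $M_\infty=M$ via $h$. The next lemma is essentially contained in~\cite[Section~2]{Est}.

\begin{lem}\label{lem:link}
\begin{enumerate}[\rm(i)]
\item Let $\varphi\colon U\to U'$ be a bijection between finite subsets of $V$ and let $v\in U$. If $\varphi$ induces an isomorphism from $M_v[U\sm\{v\}]$ to $M_{v\varphi}[U'\sm\{v\varphi\}]$, then it extends to an element of $H$.
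\item The action of $S_k$ on $C$ extends to an action of $S_{k+1}$ for which $z$ is equivariant.
\item The $(k+1)$-uniform structure $(V,z)$ is homogeneous and $H=\Aut(V,z)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), move $v$ and $v\varphi$ to $\infty$ by elements of $H$ and use the homogeneity of $M$. By (i), the fibres of $z$ are the orbits of $H$ on $(k+1)$-tuples. These are permuted by $S_{k+1}$, which gives (ii). Homogeneity of $(V,z)$ follows from (i). Every automorphism of $(V,z)$ can be multiplied by an element of $H$ so that it fixes $\infty$, and then it lies in $\Aut(M)\leq H$.
\end{proof}

\section{Cocycles}\label{sec:cocycles}

In this section we construct transitive extensions. Let $A$ be an abelian group whose underlying set carries an action of $S_{k+1}$, and let $z$ be an equivariant $A$-valued map on $(k+1)$-tuples. Let $\bar u$ be a $(k+2)$-tuple, put $\alpha_i=z(\bar u_i)$, and let $\bar u'$ arise from $\bar u$ by interchanging $u_j$ and $u_{j+1}$, where $0\leq j\leq k$. This interchanges the faces $j$ and $j+1$, applies $\tau_{j-1}$ to the earlier faces and applies $\tau_j$ to the later ones. Hence
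\begin{equation}\label{eq:swap}
\delta z(\bar u)+\delta z(\bar u')=\sum_{i<j}(-1)^i(\alpha_i+\alpha_i\tau_{j-1})+\sum_{i>j+1}(-1)^i(\alpha_i+\alpha_i\tau_j).
\end{equation}
If every $\tau_l$ acts as $\alpha\mapsto t_l-\alpha$ for some $t_l\in A$, then the right-hand side is given by the following table:
\begin{equation}\label{eq:table}
\begin{array}{c|cc}
 & j\text{ even} & j\text{ odd}\\ \hline
k\text{ even} & 0 & t_{j-1}-t_j\\
k\text{ odd} & t_j & t_{j-1}
\end{array}
\end{equation}
In particular, it vanishes for admissible actions. For the rest of this section, we assume that the action is admissible.

\begin{lem}\label{lem:cone}
Let $v\notin U$ and let $c$ be an $S_k$-equivariant map from the $k$-tuples in $U$ to $A$. Then there is a unique cocycle $z$ on $U\cup\{v\}$ with $z(\bar x,v)=c(\bar x)$ for all $\bar x$.
\end{lem}

\begin{proof}
Equivariance defines $z$ on all tuples containing $v$. For each $(k+1)$-subset of $U$, choose one enumeration $\bar x$, define $z(\bar x)$ by the equation $\delta z(\bar x,v)=0$, and extend by equivariance. All these values are forced, so $z$ is unique. By \eqref{eq:swap} and \eqref{eq:table}, reordering a tuple changes $\delta z$ at most by a sign. So $\delta z$ vanishes on all tuples containing $v$. For a $(k+2)$-tuple $\bar u$ in $U$, the identity $\delta\delta z(\bar u,v)=0$ now gives $\delta z(\bar u)=0$.
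\end{proof}

\begin{prop}\label{prop:exist}
Let $C\sub A$ be finite and $S_{k+1}$-invariant. Let $M$ be a countable homogeneous $C$-structure whose age consists of precisely those finite $C$-structures whose cone takes all its values in $C$. If $z$ is the cone over $M$, then $\Aut(V,z)$ is a transitive extension of $M$.
\end{prop}

\begin{proof}
By the uniqueness of cones, the stabilizer of $\infty$ is $\Aut(M)$. Let $v\in X$ and $N=(V\sm\{v\},z(\,\cdot\,,v))$. It suffices to show $N\cong M$: by uniqueness again, an isomorphism, extended by $v\mapsto\infty$, preserves $z$. As $z$ takes its values in $C$, we have $\Age(N)\sub\Age(M)$.

To verify the extension property, let $U\sub V\sm\{v\}$ be finite and let $F\in\Age(M)$ extend $N[U]$ by a new vertex $w$. If $\infty\notin U$, amalgamate $F$ and $N[U\cup\{\infty\}]$ over $U$. Either $w$ is identified with $\infty$ and we are done, or we obtain a one-point extension of $N[U\cup\{\infty\}]$. So we may assume $\infty\in U$. The cone $z'$ over $F$ with apex $v$ takes its values in $C$ and agrees with $z$ on $U\cup\{v\}$. Thus $z'(\,\cdot\,,\infty)$ defines a member of $\Age(M)$ that extends $M[(U\cup\{v\})\sm\{\infty\}]$ by $w$. Let $w'\in X$ realize this extension. By uniqueness of the cone with apex $\infty$, replacing $w$ by $w'$ turns $z'$ into a restriction of $z$. Hence $w'$ realizes $F$ in $N$.
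\end{proof}

\section{The case: $M$ has a safe colour}\label{sec:safe}

Until Section~\ref{sec:first}, let $M=(X,c)$ be a countably infinite homogeneous $C$-structure with a safe colour $s$ and a transitive extension $H$. Let $z$ be as in Section~\ref{sec:links}.

\subsection{Forbidden substructures}\label{sec:generic}

We call a pair $(\alpha,\beta)$ of colours \emph{matched} if there are distinct $a,b,o,x_1,\ldots,x_{k-2}\in X$ such that
\[
c(a,o,\bar x)=\alpha,\qquad c(b,o,\bar x)=s,\qquad c(a,b,\bar x)=\beta,
\]
and $z(a,b,\bar y,o)=s$ for every face $\bar y$ of $(\bar x,\infty)$.

\begin{lem}\label{lem:matched}
Each entry of a matched pair determines the other.
\end{lem}

\begin{proof}
The conditions prescribe $z$ on every $(k+1)$-subset of the $(k+2)$-set formed by $a,b,o,\bar x,\infty$. The colour $\alpha$ is used only for the subset omitting $b$, and $\beta$ only for the subset omitting $o$. So $\alpha$ determines the link of $o$ on this set, and $\beta$ determines the link of $b$. By Lemma~\ref{lem:link}(i), either colour determines the $H$-orbit of $(a,b,o,\bar x,\infty)$.
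\end{proof}

Thus the matched pairs form the graph of an injective partial map $\pi$ on $C$.

\begin{prop}\label{prop:generic}
The structure $M$ is generic.
\end{prop}

\begin{proof}
Suppose not, and let $n$ be the least size of a $C$-structure outside $\Age(M)$. As every colour occurs, $n\geq k+1$. Fix a linearly ordered set $B$ of size $n-2$ and two further vertices $a,b$. A $C$-structure on $B\cup\{a,b\}$ is described by a triple $(P,Q,\ell)$. Here $P$ and $Q$ are structures on $B\cup\{a\}$ and $B\cup\{b\}$ that agree on $B$, and $\ell$ maps each increasing $(k-2)$-tuple $\bar x$ in $B$ to the colour of $(a,b,\bar x)$.

Fix $P$. Let $L_\exists$ be the set of those $\ell$ for which $(P,Q,\ell)\in\Age(M)$ for some $Q$ that agrees with $P$ on $B$. Let $L_\forall\sub L_\exists$ be the set of those for which this holds for every such $Q$. We claim that
\begin{equation}\label{eq:claim}
\text{for every $\ell\in L_\exists$, the map $\pi\circ\ell$ is defined and lies in $L_\forall$.}
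\end{equation}

As $\ell\in L_\exists$, we may assume that $P$ is a substructure of $M$ and that some further vertex $o\in X$ satisfies $c(a,o,\bar x)=\ell(\bar x)$ for all increasing $\bar x$. Let $Q$ be given. Consider the structure on $B\cup\{b,o\}$ that extends $Q$ and $M[B\cup\{o\}]$ and gives $(b,o,\bar x)$ the colour $s$ for all increasing $\bar x$. It lies in $\Age(M)$, since $Q$ does by the minimality of $n$ and since $s$ is safe. Let $b'\in X$ realize it over $B\cup\{o\}$; we allow $b'=a$.

Now we amalgamate in $M_o\cong M$. Order $B\cup\{\infty\}$ with $\infty$ last. As $s$ is safe for $M_o$, there is a vertex $b''\notin B\cup\{\infty,o,a\}$ that realizes the same one-point extension of $M_o[B\cup\{\infty\}]$ as $b'$ and satisfies $z(a,b'',\bar y,o)=s$ for all increasing $(k-2)$-tuples $\bar y$ in $B\cup\{\infty\}$. By Lemma~\ref{lem:link}(i), some element of $H$ fixes $B\cup\{\infty,o\}$ pointwise and maps $b'$ to $b''$. This element is an automorphism of $M$. Hence $b''$ realizes $Q$ over $B$, and $c(b'',o,\bar x)=s$ for all increasing $\bar x$. So the pair $(\ell(\bar x),c(a,b'',\bar x))$ is matched for all such $\bar x$, and $M[B\cup\{a,b''\}]$ is a copy of $(P,Q,\pi\circ\ell)$. This proves~\eqref{eq:claim}.

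Since $\pi$ is injective and $L_\exists$ is finite, \eqref{eq:claim} implies $L_\forall=L_\exists$. So whether $(P,Q,\ell)$ lies in $\Age(M)$ does not depend on $Q$. Given a $k$-subset of an $n$-vertex structure, we can choose $b$ inside and $a$ outside that subset. Therefore, recolouring a single $k$-set never affects membership in $\Age(M)$. It follows that $M$ has no substructure with $n$ vertices, which is absurd.
\end{proof}

\subsection{The group of colours}\label{sec:group}

Let $R\sub C^{k+2}$ be the set of all vectors $(z(\bar u_0),\ldots,z(\bar u_{k+1}))$ for $(k+2)$-tuples $\bar u$ in $V$. An \emph{array} is a family of colours $a_{ij}=a_{ji}$ for distinct $i,j\in\{0,\ldots,k+2\}$. Its \emph{row} $i$ is the vector $(a_{ij})_{j\neq i}\in C^{k+2}$, listed by increasing $j$. The two properties below are the horn-filling conditions that define hypergroupoids, whose relation to abelian groups is well known~\cite{Gle}. As we have no degenerate tuples, we derive the group directly.

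\begin{lem}\label{lem:horn}
\begin{enumerate}[\rm(i)]
\item For any prescribed colours in $k+1$ of the coordinates, there is exactly one vector in $R$ with these entries.
\item If all rows of an array except possibly one lie in $R$, then so does the remaining row.
\end{enumerate}
\end{lem}

\begin{proof}
Prescribing all coordinates but $i$ amounts to prescribing the link of $u_i$ on the other entries of $\bar u$. So (i) follows from Proposition~\ref{prop:generic} and Lemma~\ref{lem:link}.

For (ii), let $m$ be the index of the remaining row. For a $(k+3)$-tuple $\bar u$, let $a'_{ij}$ be the value of $z$ on $\bar u$ with $u_i$ and $u_j$ deleted. All rows of $(a'_{ij})$ lie in $R$. As links are generic, we can choose $\bar u$ such that $a'_{ij}=a_{ij}$ for all $i,j\neq m$. Applying (i) to row $i$ gives $a'_{im}=a_{im}$ for all $i\neq m$. So the two arrays coincide.
\end{proof}

By Ramsey's theorem, there is a $(k+2)$-tuple all of whose faces have the same colour. We call this colour $0$, so that $(0,\ldots,0)\in R$.

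\begin{lem}\label{lem:deg}
Let $\alpha\in C$ and $0\leq j\leq k$. The vector with $\alpha$ in the coordinates $j$ and $j+1$ and $0$ elsewhere lies in $R$.
\end{lem}

\begin{proof}
Write $\langle\beta,\gamma\rangle$ for the vector with $\beta,\gamma$ in these two coordinates and $0$ elsewhere. Choose $\beta$ with $\langle\beta,\alpha\rangle\in R$. Consider the array with $a_{j,j+1}=\beta$, with $a_{j,j+2}=a_{j+1,j+2}=\alpha$ and with all other entries $0$. Its rows $j$ and $j+1$ equal $\langle\beta,\alpha\rangle$, its row $j+2$ is $\langle\alpha,\alpha\rangle$, and all other rows are zero. So Lemma~\ref{lem:horn}(ii) applies.
\end{proof}

For $1\leq j\leq k+1$, let $G_j$ be the group of those permutations $g$ of $C$ that have a \emph{partner}: a permutation $g'$ of $C$ such that applying $g$ in coordinate $0$ and $g'$ in coordinate $j$ preserves $R$.

\begin{lem}\label{lem:regular}
The groups $G_j$ all coincide, and they are abelian and regular on $C$.
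\end{lem}

\begin{proof}
First, we show that $G_j$ is transitive. Choose $p\in\{1,\ldots,k+1\}\sm\{j\}$, and put $i^*=i$ for $i<p$ and $i^*=i+1$ for $i>p$. Fix $\gamma\in C$. For $r,r'\in C^{k+2}$ that agree outside the coordinates $0$ and $j$, consider the array with
\[
a_{p,p+1}=r_p,\qquad a_{i^*,p}=r_i\ \text{ and }\ a_{i^*,p+1}=r'_i\ \text{ for }i\neq p,\qquad a_{0,j^*}=\gamma,
\]
and with all other entries $0$. Its rows $p$ and $p+1$ are $r$ and $r'$. For $i\notin\{0,j,p\}$, row $i^*$ lies in $R$ by Lemma~\ref{lem:deg}. Row $0$ has the entries $r_0,r'_0,\gamma$ in three fixed coordinates and $0$ elsewhere. By Lemma~\ref{lem:horn}(i), it lies in $R$ if and only if $r'_0=r_0g$, where $g$ is a permutation depending only on $\gamma$. Moreover, $0g$ runs through $C$ as $\gamma$ does. Similarly, row $j^*$ lies in $R$ if and only if $r'_j=r_jg'$ for a permutation $g'$ depending only on $\gamma$. For these values of $r'_0$ and $r'_j$, Lemma~\ref{lem:horn}(ii) shows that $r\in R$ if and only if $r'\in R$. Thus $g\in G_j$, and $G_j$ is transitive.

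Let $g\in G_i$ and $h\in G_j$ with $i\neq j$. The commutator of the two associated maps on $R$ applies $[g,h]$ in coordinate $0$ and changes no other coordinate. So $[g,h]=1$ by Lemma~\ref{lem:horn}(i). The centralizer of a transitive group is semiregular. Hence $G_j$ is regular and equals the centralizer of $G_i$ in the symmetric group on $C$. As there are $k+1\geq3$ indices, any two of the groups are the centralizer of a third. So they all coincide, and they are abelian.
\end{proof}

We identify $C$ with this regular abelian group via $g\mapsto0g$, and write it additively.

\begin{prop}\label{prop:cocycle}
We have $\delta z=0$.
\end{prop}

\begin{proof}
For $j\geq1$ and $\alpha\in C$, let $\psi_j(\alpha)$ be the entry in coordinate $0$ of the vector in $R$ that has $\alpha$ in coordinate $j$ and $0$ in all coordinates other than $0$ and $j$. Consider translation by $\psi_j(\alpha)$ as an element of $G_j$. Applying it and its partner to the zero vector shows that the partner maps $0$ to $\alpha$. By applying such pairs successively for $j=1,\ldots,k+1$, we obtain
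\[
\Big(\sum_{j\geq1}\psi_j(\alpha_j),\alpha_1,\ldots,\alpha_{k+1}\Big)\in R
\]
for all $\alpha_1,\ldots,\alpha_{k+1}\in C$. By Lemma~\ref{lem:horn}(i), these are all the vectors in $R$. We have $\psi_j(0)=0$, so Lemma~\ref{lem:deg} gives $\psi_1(\alpha)=\alpha$ and $\psi_j(\alpha)+\psi_{j+1}(\alpha)=0$. Thus $R$ is defined by the equation $\sum_i(-1)^i\alpha_i=0$.
\end{proof}

\subsection{The action on the colours}\label{sec:action}

\begin{prop}\label{prop:action}
The action of $S_{k+1}$ on $C$ is admissible.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:cocycle}, the right-hand side of \eqref{eq:swap} vanishes on $R$. The colours that occur in it can be chosen freely by Lemma~\ref{lem:horn}(i). For $j<k$, varying only $\alpha_{k+1}$ shows that $\alpha+\alpha\tau_j$ is a constant $t_j$. So all entries of \eqref{eq:table} vanish. This means that, for every even $j<k$, we have $t_j=t_{j+1}$ if $k$ is even and $t_j=0$ if $k$ is odd.

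For $k=2$, this is (b). For $k=3$, we have $t_0=t_2=0$. The $3$-cycle $\tau_0\tau_1$ acts as translation by $t_1$, so $3t_1=0$, and (a) or (c) holds. For $k\geq4$, the perfect group $\Alt(k+1)$ acts by translations and hence trivially. So all $t_j$ are equal, and (a) or (b) holds.
\end{proof}

\subsection{A first result}\label{sec:first}

\begin{proof}[Proof of Theorem~\ref{thm:safe}]
Let $H$ be a transitive extension of $M$. By Proposition~\ref{prop:generic}, $M$ is generic. By Lemma~\ref{lem:link} and Propositions~\ref{prop:cocycle} and~\ref{prop:action}, $H$ is the automorphism group of a cone as stated. Conversely, every such cone over the generic structure yields a transitive extension by Proposition~\ref{prop:exist} with $A=C$. It remains to show that (ii) and (iii) characterize the restrictions to $S_k$ of admissible actions on finite abelian groups $A$.

The map $\alpha\mapsto t_0-\alpha$ has either no fixed point or $|A[2]|$ many, where $A[2]=\{\alpha\in A\mid2\alpha=0\}$. For odd $k$ the latter holds, because $t_0=0$. This gives (ii). Even permutations act trivially in cases (a) and (b), while in case (c) the $3$-cycles in $S_3$ act as non-zero translations. This gives (iii).

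Now assume (ii) and (iii), and put $N=|C|$. Note that $N\equiv f\pmod2$. If $\Alt(k)$ acts trivially, then $C$ has $f$ orbits of size $1$ and all other orbits have size $2$. In the other case of (iii), it has $f$ orbits of size $3$ and all other orbits are regular. So in either case the $S_k$-set $C$ is determined by $N$ and $f$.

If $f=0$, then $k$ and $N$ are even, and we use (b) with $A=\Z_N$ and $t_j=1$. If $f=1$, let $A=\Z_N$. If $f=2^e\geq2$, let $A=\Z_2^{e-1}\times\Z_{2N/f}$. In these two cases $|A|=N$ and $|A[2]|=f$. If $\Alt(k)$ acts trivially, we use (a). Otherwise $3$ divides $N$, so $A$ has an element of order $3$, and we use (c).
\end{proof}

The extension cannot be repeated.

\begin{cor}\label{cor:twice}
Let $M$ be as in Theorem~\ref{thm:safe} with $|C|\geq2$. Then no transitive extension of $M$ has a transitive extension itself.
\end{cor}

\begin{proof}
Suppose that the cone $(V,z)$ has a transitive extension, with new point $\infty'$. Lemma~\ref{lem:link}, applied to $(V,z)$, gives a colouring of $(k+2)$-tuples and an action of $S_{k+2}$ on $C$ that extends the admissible action. Its kernel contains a $3$-cycle if $k=2$ and is non-trivial if $k\geq3$. So it contains $\Alt(k+2)$, and every odd permutation acts as $\alpha\mapsto t_0-\alpha$.

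Let $\alpha_0,\ldots,\alpha_{k+2}$ be the colours of the faces of a $(k+3)$-tuple $\bar u$. Moving $u_i$ to the end of the face $\bar u_j$ takes $k+2-i$ transpositions if $j<i$ and $k+1-i$ transpositions if $j>i$. So the cocycle equation in the link of $u_i$ says that $\sum_{j\neq i}(-1)^j\alpha_j$ does not depend on $\bar u$. Comparing $i=0$ and $i=1$, we find that $\alpha_0+\alpha_1$ is constant. But if $\bar u$ ends in $\infty,\infty'$, then $\alpha_0$ and $\alpha_1$ are the colours of two distinct $k$-sets in the generic structure $M$, and these can be chosen independently.
\end{proof}

Kone\v cn\'y~\cite{Kon} conjectures that, in arity at least $3$, the only countably infinite homogeneous hypertournaments besides the cyclic order are Sullivan's and the generic even ones. Theorem~\ref{thm:safe} decides the extension problem for the former. The latter are the cones in case (b) with $A=\Z_2$ and $t_j=1$, so they have no transitive extension by Corollary~\ref{cor:twice}. For $k$-uniform structures without a safe colour in general, we leave the problem open.

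\section{The case: $M$ is a digraph}\label{sec:digraphs}

\subsection{The homogeneous digraphs}

\begin{thm}[Cherlin~\cite{Che}]\label{thm:cherlin}
The countable homogeneous digraphs are the following:
\begin{enumerate}[\rm(i)]
\item $I_n$ for $1\leq n\leq\omega$;
\item the tournaments $C_3$, $\Q$, $S(2)$ and $T^\infty$;
\item $T[I_n]$ and $I_n[T]$ for $T$ as in {\rm(ii)} and $2\leq n\leq\omega$;
\item $T^\wedge$ for $T\in\{I_1,C_3,\Q,T^\infty\}$;
\item the generic $n$-partite digraphs for $2\leq n\leq\omega$ and the semi-generic digraph;
\item the generic digraphs omitting a set of finite tournaments on at least three vertices, and those omitting $I_n$ for an integer $n\geq3$;
\item $S(3)$, $\PF$ and $\PF(3)$.\qed
\end{enumerate}
\end{thm}

The age of the generic $n$-partite digraph consists of the orientations of finite complete multipartite graphs with at most $n$ classes. For the semi-generic digraph, the number of classes is arbitrary, but an even number of edges must lead from any two vertices of one class to any two vertices of another.

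For $m\in\{2,3\}$, the vertices of $S(m)$ form a countable dense subset of a circle with no two points at angle $2\pi/m$, and $x\to y$ if the anticlockwise angle from $x$ to $y$ is less than $2\pi/m$. All in- and out-neighbourhoods in $S(m)$ are linear orders, and $S(3)$ contains neither $I_3$ nor $C_3$.

Identify the colours $\to$, $\leftarrow$ and `non-adjacent' with $1,-1,0\in\Z_3$. The age of $\PF(3)$ consists of the digraphs with colouring $c(x,y)+\lambda(x)-\lambda(y)$, where $c$ is the colouring of a finite partial order and $\lambda$ is any map to $\Z_3$. The out-neighbourhoods in $\PF(3)$ are partial orders~\cite{Che}.

\subsection{The digraphs with a transitive extension}

\begin{lem}\label{lem:positive}
Every digraph listed in Theorem~\ref{thm:digraphs} has a transitive extension.
\end{lem}

\begin{proof}
For $I_n$, $C_3$ and $C_4$, take the symmetric group, $\Alt(4)$ and $\mathrm{AGL}(1,5)$, respectively. The digraph $C_3^\wedge$ is isomorphic to the one on the non-zero vectors of $\mathbb F_3^2$ with $x\to y$ if $\det(x,y)=1$. An automorphism fixing an edge is trivial, so the automorphism group has order at most $24$ and equals $\mathrm{SL}(2,3)$. Hence $\mathrm{ASL}(2,3)$ is a transitive extension.

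The order-preserving and order-reversing permutations of $\Q$ form a transitive group. The stabilizer of $0$ is the automorphism group of the digraph on $\Q\sm\{0\}$ in which $x\to y$ if $x$ lies strictly between $0$ and $y$. This digraph is $I_2[\Q]$.

For $\PF$ and $\Q$, apply Proposition~\ref{prop:exist} with $A=\Z$, action (a), and $C=\{1,-1,0\}$ or $C=\{1,-1\}$, respectively. Indeed, the cone takes the value $c(x,y)+c(y,w)+c(w,x)$ on $(x,y,w)$, and all these values lie in $C$ precisely if the edge relation is transitive. Finally, $T^\infty$ and the generic digraph are covered by Theorem~\ref{thm:safe}, with $f=0$ and $f=1$.
\end{proof}

These groups are known. For $\Q$, $T^\infty$ and the generic digraph see~\cite{Est}, and the extension of $\PF$ corresponds to the rotations of partial orders of Pach, Pinsker, Pongr\'acz and Szab\'o~\cite{PPPS}. Our task is to show that the list is complete.

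The digraphs in Theorem~\ref{thm:cherlin}(vi) have a safe colour: `non-adjacent' if tournaments are omitted, and $\to$ if $I_n$ is omitted. By Theorem~\ref{thm:safe}, the generic digraph is the only one of them with a transitive extension. It remains to exclude the following:
\begin{enumerate}[(A)]
\item the digraphs in Theorem~\ref{thm:cherlin}(iii) other than $I_2[\Q]$, those in (v), and $\Q^\wedge$ and $(T^\infty)^\wedge$;
\item $S(2)$, $S(3)$ and $\PF(3)$.
\end{enumerate}

Suppose that such a digraph $D$ has a transitive extension $H$, with links $D_v$. Consider the action of $S_3$ on the two or three colours given by Lemma~\ref{lem:link}. As $\tau_0$ interchanges $\to$ and $\leftarrow$, either there are three colours and $S_3$ is transitive on them, or $\Alt(3)$ acts trivially.

\subsection{Transitive action on three colours}

\begin{lem}\label{lem:pointed}
The group $S_3$ does not act transitively on three colours.
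\end{lem}

\begin{proof}
Suppose that it does. Then the stabilizer of `non-adjacent' is $\langle\tau_0\rangle$. So every $3$-subset of $V$ has exactly one point, its \emph{centre}, in whose link the other two are non-adjacent, and the colour of a triple records the position of the centre. No element of $H$ can rotate a $3$-set, so $D$ contains neither $I_3$ nor $C_3$. The digraphs in Theorem~\ref{thm:cherlin}(v) and $\PF(3)$ contain $I_3$. A transitive triangle $x\to y\to w$ in $T$ yields the directed triangle $x\to w\to\hat y\to x$ in $T^\wedge$. As $D$ is not a tournament, this leaves only $\Q[I_2]$ and $S(3)$. Both are isomorphic to their reverse. So we may assume that $x\to y$ in $D_v$ if and only if $x$ is the centre of $\{x,y,v\}$.

By Ramsey's theorem, there are points $u_1,u_2,u_3,u_4$ such that the centre has the same position in all increasing triples. This is the middle position, since otherwise $D_{u_1}$ or $D_{u_4}$ would contain $I_3$. So $D_{u_2}$ contains the edge $u_3\to u_4$ and the vertex $u_1$ adjacent to neither end. This excludes $\Q[I_2]$, and hence $D\cong S(3)$. Furthermore, $u_2\to u_3\to u_4$ is a transitive triangle in $D_{u_1}$. By Lemma~\ref{lem:link}(i), the centre of every transitive triangle of $D$ is its middle vertex.

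We claim that the centre of an induced path $x\to y\to w$ of $D$ is $w$. In $D_y$ we have $x\to\infty$, and $\infty$ and $w$ are non-adjacent. If the centre were $x$, then $x$ would have two non-adjacent out-neighbours in $D_y$. If it were $y$, then some element of $H$ would map $(y,x,\infty,w)$ to $(u_2,u_3,u_4,u_1)$ by Lemma~\ref{lem:link}(i). Then $x$ would be the centre of $\{x,\infty,w\}$, although $x$ and $w$ are non-adjacent in $D$. This proves the claim.

Now take vertices $x,y,y',w$ of $S(3)$ close to the angles $0^\circ,70^\circ,80^\circ,150^\circ$. Then $x\to y\to y'$ and $y\to y'\to w$ are transitive triangles and $x\to y'\to w$ is an induced path. Their centres are $y$, $y'$ and $w$. So $y$ and $w$ are non-adjacent in-neighbours of $x$ in $D_{y'}\cong S(3)$, a contradiction.
\end{proof}

\subsection{Trivial action of $\Alt(3)$}

From now on, $z$ is invariant under cyclic shifts. We write $[x,y,v]$ if $x\to y$ in $D_v$. Thus $[x,y,v]$, $[y,v,x]$ and $[v,x,y]$ are equivalent.

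\begin{lem}\label{lem:A}
The digraph $D$ does not belong to {\rm(A)}.
\end{lem}

\begin{proof}
In each of these digraphs, one of the relations `equal or non-adjacent' and `equal or adjacent' is an equivalence relation with at least two classes, all of the same size $m\geq2$. Call three points of $V$ \emph{collinear} if two of them are equivalent in the link of the third. By cyclic invariance, this does not depend on which point is the third. The \emph{line} through distinct points $x,y$ consists of $x$ and the class of $y$ in $D_x$. If $w,w',w''$ are distinct points of this class, then $w'$ and $w''$ are both equivalent to $x$ in $D_w$. So any three points of a line are collinear, and a line is determined by any two of its points.

Let $x,y$ be inequivalent in $D$. Their line $L$ does not contain $\infty$, so no two points of $L$ are equivalent in $D$. Choose $w\in L\sm\{x,y\}$, and let $W$ be the set of vertices of $D$ that realize the same one-point extension of $D[\{x,y\}]$ as $w$. By homogeneity, $W\sub L\sm\{x,y\}$. Thus the vertices in $W$ are pairwise inequivalent, and $|W|=1$ if $m=2$.

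In $T[I_n]$ and $I_n[T]$, however, $W$ contains the whole class of $w$. For the digraphs in Theorem~\ref{thm:cherlin}(v), adding a non-adjacent twin of $w$ to $D[\{x,y,w\}]$ gives a member of the age, so $W$ again contains two equivalent vertices. Finally, let $D=T^\wedge$ with $T\in\{\Q,T^\infty\}$, so that $m=2$. We may assume $x\to y$. The out- and in-neighbourhood of $x$ are copies of $T$. The first contains $y$, and the second contains the vertex $\hat y$ not adjacent to $y$, whose in- and out-neighbourhoods are those of $y$ interchanged. So $W$ is the in- or out-neighbourhood of a vertex in a copy of $T$, and hence infinite. In every case we have a contradiction.
\end{proof}

Thus $D$ belongs to (B).

\begin{lem}\label{lem:triangle}
If $x\to y\to w$ is a transitive triangle in some link, then $[x,y,w]$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:link}(i), the colour $z(x,y,w)$ is the same for all such triangles in all links. Take one in $D$. In $D_x$ we have $y\to\infty$ and $w\to\infty$. If $y$ and $w$ were non-adjacent in $D_x$, some element of $H$ would interchange them and fix $\infty$, contrary to $y\to w$ in $D$. So if the assertion fails, then $[w,y,x]$ holds for all such triangles. Now $D$ contains $x_1,\ldots,x_4$ with $x_i\to x_j$ for $i<j$. Then $x_3\to x_2\to x_1$ is a transitive triangle in $D_{x_4}$, which gives $[x_1,x_2,x_3]$. But the triangle $x_1\to x_2\to x_3$ of $D$ gives $[x_3,x_2,x_1]$, a contradiction.
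\end{proof}

\begin{lem}\label{lem:B}
The digraph $D$ does not belong to {\rm(B)}.
\end{lem}

\begin{proof}
First, let $D$ be $S(2)$ or $\PF(3)$. Then $D$ has vertices $x,x',y,w$ such that $x\to x'$ and both $x\to y\to w\to x$ and $x'\to y\to w\to x'$ are directed triangles. In $S(2)$, choose them close to the angles $0^\circ,10^\circ,120^\circ,240^\circ$. For $\PF(3)$, use the partial order whose only relation is $x<x'$, and let $\lambda$ take the values $2,2,1,0$. In $D_x$ we have $x'\to\infty$ and $y\to\infty\to w$. By Lemma~\ref{lem:triangle} we have $[x,x',y]$ and $[w,x,x']$, so also $x'\to y$ and $x'\to w$ in $D_x$. The out-neighbourhood of $x'$ in $D_x$ is a partial order, so $y\to\infty\to w$ is a transitive triangle there. Lemma~\ref{lem:triangle} gives $[y,\infty,w]$, that is, $w\to y$ in $D$. This is a contradiction.

Now let $D=S(3)$. We claim that $[x,w,y]$ holds whenever $x\to y$ is an edge of $D$ and $w$ is adjacent to neither end. In $D_w$, the point $\infty$ is adjacent to neither $x$ nor $y$. As $D_w$ contains no $I_3$, the points $x,y$ are adjacent in $D_w$, and hence $y,w$ are adjacent in $D_x$. In $D_x$ we have $y\to\infty$, and $\infty$ is not adjacent to $w$. Since out-neighbourhoods are linear orders, we obtain $w\to y$ in $D_x$, as claimed.

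Take vertices $x,y,u,w$ close to the angles $0^\circ,10^\circ,20^\circ,180^\circ$. The claim gives $[x,w,y]$ and $[y,w,u]$, and Lemma~\ref{lem:triangle} gives $[x,y,u]$. So $x\to w\to u\to x$ is a directed triangle in $D_y\cong S(3)$, which is impossible.
\end{proof}

\subsection{A second result}

By Lemmas~\ref{lem:pointed}, \ref{lem:A} and~\ref{lem:B}, no digraph in (A) or (B) has a transitive extension. Together with Theorems~\ref{thm:safe} and~\ref{thm:cherlin} and Lemma~\ref{lem:positive}, this proves Theorem~\ref{thm:digraphs}.\qed

\end{document}
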